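\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The ergodic states on infinite quantum Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the ergodic $U_q(\infty)$-invariant states on infinite quantum
Hermitian matrices, that is, on the tower of reflection equation $*$-algebras
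formed by upper left corners. They are labelled by the bounded subsets of two
geometric progressions of opposite sign, and every invariant state is a unique
mixture of them. The spectra of consecutive corners are linked by the Markov
kernels of the extended Gelfand--Tsetlin graph of Gorin and Olshanski. This
gives the graph a representation theoretic meaning. It identifies the
$q$-$zw$ measures as the spectral measures of multiplicity free
representations, which are attached to quantum analogues of the
Hua--Pickrell measures.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The ergodic unitarily invariant probability measures on infinite Hermitian
matrices were determined by Pickrell \cite{P} and by Olshanski and Vershik
\cite{OV}. Such a measure is fixed by the law of its first diagonal entry.
The Laplace transforms which occur are
\begin{equation}\label{classical}
e^{\gamma_1u+\gamma_2u^2/2}\prod_k\frac{e^{-ux_k}}{1-ux_k},\qquad
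\gamma_1,x_k\in\RR,\quad\gamma_2\geq 0,\quad \sum_kx_k^2<\infty .
\end{equation}
Borodin and Olshanski \cite{BO} decomposed the Hua--Pickrell measures into
ergodic ones. Their work runs parallel to harmonic analysis on the group
$U(\infty)$, where the decomposition is governed by the $zw$-measures on the
boundary of the Gelfand--Tsetlin graph, see \cite{O0}.

Gorin \cite{G} introduced a $q$-deformation of this graph, whose vertices may
be viewed as finite subsets of one geometric progression. Sato \cite{Sa}
interpreted it by means of characters of $U_q(\infty)$. For a $q$-analogue of
the $zw$-measures, Gorin and Olshanski \cite{GO} needed a larger graph. The
vertices of their \emph{extended} Gelfand--Tsetlin graph are the finite
subsets of a two-sided lattice
\begin{equation}\label{lattice}
\mathfrak{L}=\zeta_-q^{\ZZ}\cup\zeta_+q^{\ZZ},\qquad \zeta_-<0<\zeta_+ .
\end{equation}
The graph and the resulting $q$-$zw$ measures have since been studied by
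combinatorial and probabilistic methods, see for example \cite{O1}, \cite{O2},
\cite{CGO}. A configuration with points of both signs is not a highest weight
of $U_q(N)$, so the interpretation of \cite{Sa} does not apply to it. It has
remained an open problem to find the representation theory behind the
extended graph, and an object which the $q$-$zw$ measures decompose.

In this paper we solve this problem by proving the quantum analogue of the
Pickrell--Olshanski--Vershik theorem. A quantum Hermitian matrix is a
self-adjoint solution $Z$ of the reflection equation, and $U_q(N)$ acts on it
by conjugation. We show that the ergodic invariant states $\varphi_X$ on
infinite quantum Hermitian matrices correspond bijectively to the bounded
sets $X\subset\RR\setminus\{0\}$ in which any two points of equal sign have
their ratio in $q^{\ZZ}$. The counterpart of \eqref{classical} is
\[
\varphi_X\Bigl(\frac{1}{(uZ_{11};q)_\infty}\Bigr)=\prod_{x\in X}\frac{1}{1-ux}.
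\]
No lattice is assumed at the outset: the two progressions are forced by
positivity. Every invariant state, bounded or not, has a unique ergodic
decomposition, and its representation splits accordingly into inequivalent
irreducible spherical representations. The coherent systems of \cite{GO} are
exactly the invariant states whose corners have spectrum in $\mathfrak{L}$.

One step in our argument resembles the gluing by which Koelink and Stokman \cite{KS}
obtained the big $q$-Jacobi function transform. On a single half-lattice,
summation by parts leaves a boundary term at the origin. They add a negative
half-lattice and match boundary values at $0^+$ and $0^-$, so that the two
terms cancel and the origin behaves as an interior point. In our setting one
eigenvalue of a corner ranges over exactly such a glued $q$-interval. The
cancellation identifies the law of the corner, and it lets the signature
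change from one level to the next. We also use it to produce positive states
of every signature from a single family of scalar matrices.

The closest earlier results are the following. For fixed finite size, the
possible spectra of a quantum Hermitian matrix were found by De Commer and
Moore \cite{DM}. We include a short proof, since we need its by-products. The
summation formula \eqref{schursum}, the coherence of the $q$-$zw$ measures,
and the boundary of the graph for a fixed lattice are due to Gorin and
Olshanski \cite{GO}, see also \cite{O1}. The passage to infinite size follows
the ergodic method of \cite{OV}. As far as we know, the law of the corners
(Theorem \ref{cornerlaw}), the classification (Theorem \ref{main} and
Corollary \ref{spherical}) and the interpretation of the graph (Theorem
\ref{graph}) are new. Our interpretation is of Hua--Pickrell type. We do not
construct an action of a quantum $U(\infty)\times U(\infty)$, and we do not
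treat the Macdonald deformation of \cite{O2}.

The sections are arranged in the following way.

In section \ref{matrices} we introduce quantum Hermitian matrices and compute
the average of a corner over $U_q(N)$.

In section \ref{corner} we express the restriction of an orbital functional
to a corner as a sum over glued $q$-intervals.

In section \ref{spectrum} we determine which orbital functionals are positive.

In section \ref{ergodic} we let the size tend to infinity and prove the main
theorem.

Section \ref{zw} contains the application to the extended Gelfand--Tsetlin
graph and the $q$-$zw$ measures.

{\it Notations:} We fix $0<q<1$ and put $v=q^{1/2}$, $c=v^{-1}-v$ and
$\NN=\{1,2,\ldots\}$. The symbols $(x;q)_k$ and $(x,y;q)_\infty$ are the usual
$q$-shifted factorials. For a partition $\lambda$ we write $\ell(\lambda)$ for
its length, $\kappa(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$ for its content, and
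$s_\lambda$ for the Schur function. We put $h_m=s_{(m)}$ and
\[
d_N(\lambda)=s_\lambda(1,q,\ldots,q^{N-1}),\qquad
d_\infty(\lambda)=s_\lambda(1,q,q^2,\ldots).
\]

\section{The quantum Hermitian matrices}\label{matrices}

In this section we fix conventions, recall the centre of the reflection
equation algebra, and show that averaging is compatible with corners.

Let $V=\CC^N$ with orthonormal basis $e_1,\ldots,e_N$. Define a self-adjoint
operator $R$ on $V\otimes V$ by $R(e_i\otimes e_i)=v^{-1}e_i\otimes e_i$ and
\begin{equation}\label{R}
R(e_i\otimes e_j)=e_j\otimes e_i+c\,e_i\otimes e_j,\qquad
R(e_j\otimes e_i)=e_i\otimes e_j\qquad (i<j).
\end{equation}
It satisfies the braid relation and $R-R^{-1}=c$. The operators
$R_k=R_{k,k+1}$ on $V^{\otimes m}$ generate a quotient $\cH_m$ of the Hecke
algebra. For $|\lambda|=m$ let $P_\lambda\in\cH_m$ be the central projection
of type $\lambda$, where $(m)$ is the type with $R_k=v^{-1}$. Let $f^\lambda$
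be the dimension of the corresponding irreducible Hecke module. We have
$P_\lambda\neq 0$ if and only if $\ell(\lambda)\leq N$.

\begin{Def}
The algebra $\cA_N$ of polynomials on $N\times N$ quantum Hermitian matrices
is the unital $*$-algebra generated by the entries of a matrix $Z=(Z_{ij})$,
subject to
\begin{equation}\label{RE}
Z^*=Z,\qquad Z_1RZ_1R=RZ_1RZ_1 .
\end{equation}
\end{Def}

Let $U$ be the fundamental unitary matrix of the compact quantum group
$U_q(N)$, normalized by $RU_2U_1=U_2U_1R$. (In the customary notation the
deformation parameter is $v$.) Let $h$ be the Haar state. The assignment
$Z\mapsto U^*ZU$ defines a coaction $\Ad$ on $\cA_N$, and we write
\[
E_N=(\id\otimes h)\Ad:\cA_N\to\cA_N
\]
for the average. A functional $\varphi$ is $\Ad$-invariant if and only if
$\varphi\circ E_N=\varphi$.

Put $\tr_q(A)=\sum_jq^{N-j}A_{jj}$. We use the same symbol for its tensor
powers, and $\tr_2$ for its application to the second leg of $V\otimes V$.
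The following identities are standard \cite{KlS}, \cite{GPS1}:
\begin{equation}\label{traces}
\tr_q(U^*AU)=\tr_q(A),\qquad \tr_2(R)=v^{-1},\qquad
\tr_2(RA_1R^{-1})=\tr_q(A)\,1 .
\end{equation}
In the first one the entries of $A$ commute with those of $U$. Moreover,
$\tr_q(P_\lambda)=f^\lambda d_N(\lambda)$.

The elements $Z_1,R_1,\ldots,R_{m-1}$ satisfy the braid relations of type $B$.
Hence the self-adjoint elements $J_1=Z_1$, $J_{k+1}=R_kJ_kR_k$ commute, and
\[
Z^{[m]}=J_1J_2\cdots J_m=(R_{m-1}\cdots R_1Z_1)^m
\]
commutes with $\cH_m$. With $\mathbf{U}=U_m\cdots U_1$ we have
$\Ad(Z^{[m]})=\mathbf{U}^*Z^{[m]}\mathbf{U}$. Thus the self-adjoint elements
\[
S_\lambda^{(N)}=\frac{q^{\kappa(\lambda)}}{f^\lambda}\,
\tr_q\bigl(P_\lambda Z^{[m]}\bigr),\qquad |\lambda|=m,
\]
are $\Ad$-invariant. We quote the following facts. Part {\bf (i)} is part of
Majid's transmutation theory \cite[Chapter 7]{Maj}. For {\bf (ii)} and
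{\bf (iii)} see \cite{GPS1}, \cite{GPS2}, \cite{JW}.

\begin{prop}\label{known}
{\bf (i)} The entries of the matrices $Z^{[m]}$, $m\geq 0$, span $\cA_N$.

{\bf (ii)} The $S^{(N)}_\lambda$ are central. The map
$s_\lambda(x_1,\ldots,x_N)\mapsto S^{(N)}_\lambda$ is an algebra isomorphism
from the symmetric polynomials in $N$ variables onto a subalgebra
$\cZ_N\subset\cA_N$.

{\bf (iii)} Under this isomorphism we have, as power series in $u$,
\begin{equation}\label{Q}
Q(u):=q^N+(1-q)\,\tr_q\bigl((1-uZ)^{-1}\bigr)=\prod_{i=1}^N\frac{1-qux_i}{1-ux_i}.
\end{equation}
The coefficients of $Q$ generate $\cZ_N$.
\end{prop}

We call the $x_i$ the eigenvalues of the quantum matrix. To check
normalizations, note that $S^{(1)}_{(m)}=Z_{11}^m$, and that the solution
$Z=1$ has eigenvalues $1,q,\ldots,q^{N-1}$.

\begin{lem}\label{corners}
Let $n\leq N$, and let $\Pi$ be the projection of $V^{\otimes m}$ onto
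$(\CC^n)^{\otimes m}$. The upper left $n\times n$ corner $\hat Z$ of $Z$
satisfies \eqref{RE}, and $\Pi Z^{[m]}\Pi=\hat Z^{[m]}$.
\end{lem}

\begin{proof}
Put $\Gamma=R_{m-1}\cdots R_1Z_1$, and let $\hat\Gamma$ be the same expression
in $\hat Z$. Apply $\Gamma^m$ to a basis tensor with all indices at most $n$.
Call an index large if it exceeds $n$. Consider a term in which some factor
$Z_1$ produces a large index for the first time. By \eqref{R}, the factors
$R_1,\ldots,R_{m-1}$ which follow carry this index to position $m$.

Suppose that a large index occurs in a position $\geq k$, where $k\geq 2$.
After one more application of $\Gamma$, a large index occurs in a position
$\geq k-1$. At most $m-1$ applications remain, so $\Pi$ annihilates the term.
Hence $\Pi\Gamma^m\Pi=\hat\Gamma^m$.

For $m=2$ the reflection equation says that $\Gamma^2$ commutes with $R$.
Since $R$ commutes with $\Pi$, the corner inherits this equation.
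\end{proof}

We obtain compatible $*$-homomorphisms $\cA_n\to\cA_N$, which we suppress in
the notation. Their inductive limit is denoted by $\cA_\infty$.

\begin{prop}\label{average}
For $a\in\cA_n$ there are unique scalars $b_\lambda(a)$, with
$\ell(\lambda)\leq n$ and almost all zero, such that
\begin{equation}\label{EN}
E_N(a)=\sum_\lambda b_\lambda(a)\,\frac{S_\lambda^{(N)}}{d_N(\lambda)}
\qquad\text{for all } N\geq n .
\end{equation}
In particular, $b_\lambda(E_n(a))=b_\lambda(a)$.
\end{prop}

\begin{proof}
The map $A\mapsto(\id\otimes h)(\mathbf{U}^*A\mathbf{U})$ sends
$\mathrm{End}(V^{\otimes m})$ into the commutant of $\mathbf{U}$, which is
$\cH_m$ by quantum Schur--Weyl duality \cite{J}. It is an $\cH_m$-bimodule
map and it preserves $\tr_q$. Since $Z^{[m]}$ commutes with $\cH_m$, its
average has the form $\sum_\lambda P_\lambda\otimes z_\lambda$. Applying
$\tr_q(P_\lambda\,\cdot\,)$ gives
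\[
(\id\otimes E_N)\bigl(Z^{[m]}\bigr)=
\sum_{|\lambda|=m,\ \ell(\lambda)\leq N}
q^{-\kappa(\lambda)}P_\lambda\otimes\frac{S^{(N)}_\lambda}{d_N(\lambda)} .
\]
Now compress by $\Pi$. The left hand side becomes the average of
$\hat Z^{[m]}$, by Lemma \ref{corners}. On the right hand side $P_\lambda$
becomes the corresponding projection for $\CC^n$, whose entries do not depend
on $N$. By Proposition \ref{known}{\bf (i)} this proves \eqref{EN}.
Uniqueness and the last statement follow from the case $N=n$.
\end{proof}

For an unordered $N$-tuple $X$ of complex numbers, let $\chi_X$ be the
character of $\cZ_N$ given by evaluation at $X$. The \emph{orbital
functional} of $X$ is
\[
\varphi_X^N=\chi_X\circ E_N .
\]
It is invariant. For $z\in\cZ_N$ we have $E_N(za)=zE_N(a)$, so that
$\varphi^N_X(za)=\chi_X(z)\varphi_X^N(a)$.

\section{The law of a corner}\label{corner}

In this section we restrict $\varphi^N_X$ to $\cA_{N-1}$. The computation is
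algebraic, and positivity plays no role yet.

\begin{Def}
We write $\Omega$ for the set of all bounded subsets
$X\subset\RR\setminus\{0\}$, possibly empty, in which the ratio of any two
points of equal sign lies in $q^{\ZZ}$. We put $\|X\|=\sup_{x\in X}|x|$. The
sets with at most $N$ points form $\Omega_N$. They are regarded as $N$-tuples
by adding zeros.
\end{Def}

For two points $x<x'$ of such a set we define the $q$-interval
\[
I(x,x')=
\begin{cases}
\{x'q^k\}_{k\geq 0}\cap(x,x'], & 0<x<x',\\
\{xq^k\}_{k\geq 0}\cap[x,x'), & x<x'<0,\\
\{xq^k\}_{k\geq 0}\cup\{x'q^k\}_{k\geq 0}, & x<0<x'.
\end{cases}
\]
The third one consists of two half-lattices glued at the origin, as in
\cite{KS}. The next lemma says that it behaves like the other two.

\begin{lem}\label{glue}
For $m\geq 0$ we have, in all three cases,
\[
(1-q^{m+1})\sum_{y\in I(x,x')}|y|\,y^m=(x')^{m+1}-x^{m+1}.
\]
\end{lem}

\begin{proof}
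For any continuous $F$, the sum
$\sum_y\mathrm{sgn}(y)\bigl(F(y)-F(qy)\bigr)$ telescopes. In the first two
cases it equals $F(x')-F(x)$. In the third case the two halves contribute
$F(x')-F(0^+)$ and $F(0^-)-F(x)$, and the terms at the origin cancel. Take
$F(y)=y^{m+1}$.
\end{proof}

Let $X=\{x_1<\cdots<x_N\}\in\Omega$ have exactly $N$ points, and put
$\Delta(X)=\prod_{i<j}(x_j-x_i)$. We write $Y\prec X$ if
$Y=\{y_1<\cdots<y_{N-1}\}$ with $y_j\in I(x_j,x_{j+1})$ for all $j$. These
intervals are disjoint. Put
\begin{equation}\label{Lambda}
\Lambda(X,Y)=(q;q)_{N-1}\,\frac{\Delta(Y)}{\Delta(X)}\prod_{j=1}^{N-1}|y_j|
\qquad (Y\prec X),
\end{equation}
and $\Lambda(X,Y)=0$ otherwise. This is the kernel of \cite{GO}.

\begin{thm}\label{cornerlaw}
Let $X\in\Omega$ have exactly $N\geq 2$ points. Then $\Lambda(X,\cdot)$ is a
probability measure, and
\[
\varphi^N_X(a)=\sum_{Y\prec X}\Lambda(X,Y)\,\varphi_Y^{N-1}(a),
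\qquad a\in\cA_{N-1}.
\]
\end{thm}

\begin{proof}
By Proposition \ref{average} it suffices to show that
\begin{equation}\label{schursum}
\sum_{Y\prec X}\Lambda(X,Y)\frac{s_\lambda(Y)}{d_{N-1}(\lambda)}
=\frac{s_\lambda(X)}{d_N(\lambda)},\qquad \ell(\lambda)\leq N-1 .
\end{equation}
Put $m_k=\lambda_{N-k}+k-1$ for $1\leq k\leq N-1$, so that
$\Delta(Y)s_\lambda(Y)=\det(y_j^{m_k})$. Summing column by column with Lemma
\ref{glue} gives
\[
\sum_{Y\prec X}\Delta(Y)s_\lambda(Y)\prod_j|y_j|
=\det\Bigl(\frac{x_{j+1}^{m_k+1}-x_j^{m_k+1}}{1-q^{m_k+1}}\Bigr)
=\frac{\Delta(X)s_\lambda(X)}{\prod_k(1-q^{m_k+1})}.
\]
For the last equality, subtract neighbouring columns in the alternant of $X$
with exponents $0,m_1+1,\ldots,m_{N-1}+1$.

Hence $\sum_Y\Lambda(X,Y)s_\lambda(Y)=C_\lambda s_\lambda(X)$, where
$C_\lambda$ does not depend on $X$ and $C_\emptyset=1$. For
$X=\{1,q,\ldots,q^{N-1}\}$ the only $Y\prec X$ is $\{1,q,\ldots,q^{N-2}\}$.
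Therefore $C_\lambda=d_{N-1}(\lambda)/d_N(\lambda)$.
\end{proof}

\begin{rem}
Suppose that $X$ has $p$ positive points, with $0<p<N$. Then $Y$ has $p$ or
$p-1$ positive points, according to the half of the glued interval which is
occupied. Both cases have positive probability.
\end{rem}

\section{The spectrum}\label{spectrum}

In this section we show that $\varphi^N_X$ is positive precisely for
$X\in\Omega_N$. By a representation we mean a unital $*$-representation by
bounded operators on a non-zero Hilbert space. We call an $N$-tuple $X$
\emph{admissible} if $\cZ_N$ acts by $\chi_X$ in some representation of
$\cA_N$. Let $Q_X$ be the right hand side of \eqref{Q}, and put
$\|X\|=\max|x_i|$.

The following observation is used several times. In any representation, each
point of the joint spectrum of $\cZ_N$ is admissible. Indeed, the
corresponding character extends to a pure state of the generated
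$C^*$-algebra, and $\cZ_N$ is central.

\begin{lem}\label{poles}
{\bf (i)} $X$ is admissible if and only if $\varphi^N_X$ is positive.

{\bf (ii)} Let $\cZ_N$ act by $\chi_X$ in a representation on $H$. Then the
operator $Z$ on $V\otimes H$ has finite spectrum, $\|Z\|=\|X\|$, and
\begin{equation}\label{partial}
Q_X(u)=q^N+(1-q)\sum_{y\in\sigma(Z)}\frac{w(y)}{1-uy}
\qquad\text{with all } w(y)>0 .
\end{equation}
\end{lem}

\begin{proof}
{\bf (i)} Let $X$ be admissible, and let $\omega$ be a vector state in a
corresponding representation. Then $\varphi^N_X=(\omega\otimes h)\Ad$ is
positive. Conversely, if $\varphi^N_X$ is positive, then $\cZ_N$ acts by
$\chi_X$ in its GNS representation. The generators act boundedly, because
$\tr_q(Z^2)=\sum_{i,j}q^{N-j}Z_{ij}^*Z_{ij}$ acts as a scalar.

{\bf (ii)} Apply $\tr_q$ to the spectral measure of $Z$. The result is a
compactly supported positive operator valued measure with scalar moments. It
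is therefore a scalar measure $w$. Its support is $\sigma(Z)$, since $\tr_q$
is faithful. By \eqref{Q} we have $Q_X(u)=q^N+(1-q)\int(1-uy)^{-1}dw(y)$. As
$Q_X$ is rational, $w$ has finite support.

Every pole of $Q_X$ is the reciprocal of some $x_i$. A non-zero $x_i$ of
maximal modulus does give a pole. Hence $\|Z\|=\|X\|$.
\end{proof}

The next lemma rests on a known identity for partial traces in affine Hecke
algebras, compare the bubble slide relations of \cite{BSW}.

\begin{lem}\label{move}
Let $X$ be admissible, and let $1/x$ be a pole of $Q_X$. Then the tuple
obtained from $X$ by replacing one copy of $x$ by $x/q$ is admissible.
\end{lem}

\begin{proof}
Take a representation on $H$ with central character $\chi_X$. Regard
$J_2=RZ_1R$ as an $N\times N$ matrix in its second leg, with entries acting on
$V\otimes H$. It satisfies \eqref{RE}, because $J_2$ commutes with $J_3$. Its
entries commute with $J_1=Z$. So the eigenspace $\ker(Z-x)$, which is non-zero
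by \eqref{partial}, carries a representation of $\cA_N$.

We compute the series $Q'$ of the matrix $J_2$. For small $u$ put
$G=(1-uZ)^{-1}$, $G_k=(1-uJ_k)^{-1}$ and $B=\tr_2(G_2-1)$. Then $Q'=1+vcB$,
and $Q'$ commutes with $G$. From $RJ_1=J_2R-cJ_2$ we obtain
\begin{equation}\label{bernstein}
RG_1=G_2R-c\,(G_2-1)G_1 .
\end{equation}
Applying $\tr_2$ and \eqref{traces} gives
\[
\tr_2(G_2R)=v^{-1}G+cBG=v^{-1}Q'G .
\]
Next multiply \eqref{bernstein} on the right by $R^{-1}=R-c$, and apply
$\tr_2$ again. This gives
\[
\tr_q(G)=\tr_2(G_2)-cG\bigl(v^{-1}Q'G-v^{-1}-cB\bigr)
=\tr_2(G_2)-cv^{-1}Q'G(G-1).
\]
Hence $Q_X=Q'\bigl(1-c^2G(G-1)\bigr)$. On $\ker(Z-x)$ this reads
\[
Q'(u)=Q_X(u)\,\frac{(1-ux)^2}{(1-qux)(1-ux/q)} .
\]
The right hand side is the series of the new tuple. The coefficients of $Q$
generate $\cZ_N$, so the lemma follows.
\end{proof}

If $x\neq 0$ occurs in $X$ and $x/q$ does not, then $1/x$ is a pole of $Q_X$,
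and its order is the multiplicity of $x$. In this situation Lemma \ref{move}
allows us to move $x$ one step outwards.

\begin{thm}[cf.\ \cite{DM}]\label{admissible}
An $N$-tuple $X$ is admissible if and only if $X\in\Omega_N$.
\end{thm}

\begin{proof}
{\it Step 1: necessity.} Let $X$ be admissible, and divide its non-zero
entries into classes modulo $q^{\ZZ}$. The outermost entry of a class gives a
pole, so it is real by \eqref{partial}. Hence all entries are real.

Suppose that some class contains a multiple entry, and let $x$ be the
outermost such entry. Move all entries of this class lying beyond $x$ one
step outwards, beginning with the outermost. The new tuple is admissible and
has a multiple pole at $1/x$. This contradicts \eqref{partial}.

Suppose next that two different classes have the same sign. Move their
outermost entries $x$ and $x'$ outwards, until both exceed all other entries
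in modulus and $q<x/x'<1$. For the new tuple
\[
w(x)=\prod_{x_j\neq x}\frac{x-qx_j}{x-x_j}.
\]
The factor belonging to $x'$ is negative and all others are positive. This
again contradicts \eqref{partial}. Thus $X\in\Omega_N$.

{\it Step 2: balanced signature.} Let $N=2M$ and $\xi,\eta>0$. For $i\leq M$
put $i'=N+1-i$ and
\[
Ke_i=\sqrt{\xi\eta}\,e_{i'},\qquad
Ke_{i'}=\sqrt{\xi\eta}\,e_i+(\xi-\eta)e_{i'} .
\]
This self-adjoint scalar matrix is a well known solution of the reflection
equation, compare \cite{NDS}. To see this in our conventions, label $e_i$ by
$g=M+\frac12-i$. Then $K_1/\sqrt{\xi\eta}$ and $R$ act on the pairs
$(g_1,g_2)$ by the usual formulas for the parabolic modules of the
two-parameter Hecke algebra of type $B_2$, with chamber $0<g_1\leq g_2$. The
braid relation of type $B_2$ is \eqref{RE}.

Let $X\in\Omega_N$ be the central character of this one-dimensional
representation. The eigenvalues of the matrix $K$ are $\xi$ and $-\eta$. By
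\eqref{partial}, $Q_X$ has no poles other than $1/\xi$ and $-1/\eta$, and
$Q_X(\infty)=q^N$. Therefore
\[
X=\{\xi q^k\}_{0\leq k<p}\cup\{-\eta q^k\}_{0\leq k<p'},\qquad p+p'=2M .
\]
The identity $\tr_q(K)=\sum_{x\in X}x$ becomes
$\xi(q^M-q^p)=\eta(q^M-q^{p'})$, which forces $p=p'=M$.

Any element of $\Omega$ with $M$ positive and $M$ negative points arises from
such an $X$, with $\xi$ and $\eta$ small, by outward moves. So all these
elements are admissible.

{\it Step 3: arbitrary signature.} Let $X\in\Omega$ have exactly $N\geq 2$
points and be admissible. Consider the spectral measure of $\cZ_{N-1}$ in the
state $\varphi^N_X$. It is compactly supported and carried by admissible
tuples. By Theorem \ref{cornerlaw} it has the same moments as
$\Lambda(X,\cdot)$, so the two measures agree. Hence every $Y\prec X$ is
admissible.

Deleting from $X$ its smallest positive point, or its largest negative point,
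produces such a $Y$. Starting from Step 2, these deletions yield every element
of $\Omega$ with exactly $N$ points, for every $N$. The remaining elements of
$\Omega_N$ are limits of these, as some points tend to zero. Positivity of
$\varphi^N_X$ is preserved in the limit, so Lemma \ref{poles}{\bf (i)}
completes the proof.
\end{proof}

\section{The ergodic states and the spherical representations}\label{ergodic}

In this section we define invariant states on infinite quantum Hermitian
matrices and classify them. We do not require the existence of moments, since
the $q$-$zw$ measures have heavy tails.

List the moduli of the positive and of the negative points of $X\in\Omega$ as
decreasing sequences $(x_k^+)$ and $(x_k^-)$, completed by zeros. We give
$\Omega$ the $\ell^1$-metric of these sequences. The conditions
$x^\pm_{k+1}\in x_k^\pm(\{0\}\cup q^{\NN})$ are closed, and they imply
$x_k^\pm\leq q^{k-1}\|X\|$. Hence the ball
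\[
\Omega(r)=\{X\in\Omega\,|\,\|X\|\leq r\}
\]
is compact, and $\Omega$ is locally compact. Symmetric functions are
continuous on $\Omega$. They separate points, since
$\sum_mh_m(X)u^m=\prod_{x\in X}(1-ux)^{-1}$. So they are dense in
$C(\Omega(r))$. We put $\Omega_N(r)=\Omega_N\cap\Omega(r)$.

Let $\cC_{N,r}$ be the enveloping $C^*$-algebra of $\cA_N$ with respect to the
representations with $\|Z\|\leq r$. By Lemma \ref{poles} and Theorem
\ref{admissible}, the closure of $\cZ_N$ in it is $C(\Omega_N(r))$. Neither
conjugation by $U$ nor passage to a corner increases the norm of $Z$. Hence
$E_N$ and the corner maps extend to these $C^*$-algebras.

Let $\cC_N$ be the $C^*$-algebra of bounded families $(a_r)_{r>0}$ with
$a_r\in\cC_{N,r}$, compatible with the quotient maps. It is the algebra of
bounded continuous functions on quantum Hermitian matrices; for instance
$\cC_1=C_b(\RR)$. Its centre contains $C_b(\Omega_N)$. We have corner maps
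$\cC_n\to\cC_N$ and an expectation $E_N:\cC_N\to C_b(\Omega_N)$, given by
$E_N(a)(X)=\varphi^N_X(a)$.

\begin{Def}\label{state}
An \emph{invariant state} on infinite quantum Hermitian matrices is a family
$\varphi$ of states on the algebras $\cC_N$, compatible with the corner maps,
such that for every $N$:

{\bf (i)} $\varphi\circ E_N=\varphi$ on $\cC_N$;

{\bf (ii)} the restriction of $\varphi$ to $C_b(\Omega_N)$ is integration
against a probability measure $M_N$.

\noindent
We call the $M_N$ the \emph{spectral laws} of $\varphi$. An extreme point of
the set of invariant states is called \emph{ergodic}.
\end{Def}

Condition {\bf (ii)} merely excludes mass at infinity. Together the two
conditions say that
\begin{equation}\label{levelN}
\varphi(a)=\int_{\Omega_N}\varphi^N_X(a)\,dM_N(X),\qquad a\in\cC_N .
\end{equation}
For $X\in\Omega$ we now define a functional on $\cA_\infty$ by
\begin{equation}\label{phiX}
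\varphi_X(a)=\sum_\lambda b_\lambda(a)\,\frac{s_\lambda(X)}{d_\infty(\lambda)} .
\end{equation}

\begin{prop}\label{limit}
{\bf (i)} If $\|X\|\leq r$, then $\varphi_X$ extends to a state on every
$\cC_{n,r}$. It thus defines an invariant state.

{\bf (ii)} For $a\in\cC_n$ the function $X\mapsto\varphi_X(a)$ is bounded and
continuous on $\Omega$. For every $r$ we have
\[
\lim_{N\to\infty}\ \sup_{X\in\Omega_N(r)}
\bigl|\varphi^N_X(a)-\varphi_X(a)\bigr|=0 .
\]

{\bf (iii)} The spectral laws $M_N^X$ of $\varphi_X$ are supported in
$\Omega(\|X\|)$, and they converge weakly to $\delta_X$.
\end{prop}

\begin{proof}
For $a\in\cA_n$, the continuity and the uniform convergence in {\bf (ii)}
follow from \eqref{EN} and \eqref{phiX}, because
$d_N(\lambda)\to d_\infty(\lambda)>0$.

Let $X\in\Omega(r)$, and let $X_N$ consist of $N$ of its points of largest
modulus (all of them if there are fewer). Then $X_N\to X$, so
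$\varphi_X(a)=\lim_N\varphi^N_{X_N}(a)$ for $a\in\cA_n$. The functionals
$\varphi^N_{X_N}$ are states on $\cC_{n,r}$, and hence so is $\varphi_X$. It
is invariant by the last statement of Proposition \ref{average}. This proves
{\bf (i)}. Part {\bf (ii)} extends to all $a$ by density of $\cA_n$ in
$\cC_{n,r}$.

The assertion on supports follows from {\bf (i)}. For $N\geq\ell(\lambda)$ we
have
\[
\int s_\lambda\,dM^X_N=\varphi_X\bigl(S^{(N)}_\lambda\bigr)
=\frac{d_N(\lambda)}{d_\infty(\lambda)}\,s_\lambda(X).
\]
This tends to $s_\lambda(X)$. Part {\bf (iii)} follows by density of the
symmetric functions.
\end{proof}

The following estimate shows that a single matrix entry controls the size of
the whole spectrum.

\begin{lem}\label{tight}
Put $\varepsilon=(1-q)(1-q^2)/4$. The spectral laws of any invariant state
satisfy
\[
M_N\bigl(\|X\|\geq r\bigr)\leq
\varepsilon^{-1}M_1\bigl(|y|\geq r\sqrt{\varepsilon}\,\bigr),
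\qquad N\in\NN,\quad r>0 .
\]
\end{lem}

\begin{proof}
Let $X\in\Omega_N$ be non-empty, and let $y$ be distributed as $Z_{11}$ in the
state $\varphi^N_X$. Then $|y|\leq\|X\|$. We have
$2h_2(X)=(\sum x)^2+\sum x^2\geq\|X\|^2$. By \eqref{EN}, the second moment of
$y$ is therefore
\[
\frac{h_2(X)}{d_N((2))}\geq(1-q)(1-q^2)\,h_2(X)\geq 2\varepsilon\|X\|^2 .
\]
It follows that $y^2\geq\varepsilon\|X\|^2$ with probability at least
$\varepsilon$. By \eqref{levelN}, $M_1$ is the mixture of these distributions
with respect to $M_N$.
\end{proof}

We arrive at the main result of the paper.

\begin{thm}[The ergodic states]\label{main}
{\bf (i)} The map
\[
M\longmapsto\varphi_M=\int_\Omega\varphi_X\,dM(X)
\]
is an affine bijection from the Borel probability measures on $\Omega$ onto
the invariant states on infinite quantum Hermitian matrices. The measure $M$
is the weak limit of the spectral laws of $\varphi_M$.

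{\bf (ii)} The ergodic states are exactly the $\varphi_X$ with $X\in\Omega$.
They are pairwise distinct, and
\begin{equation}\label{laplace}
\varphi_X\Bigl(\frac{1}{(uZ_{11};q)_\infty}\Bigr)=\prod_{x\in X}\frac{1}{1-ux},
\qquad |u|\,\|X\|<1 .
\end{equation}
In particular, an ergodic state is determined by the law of $Z_{11}$.
\end{thm}

\begin{proof}
{\bf (i)} By Proposition \ref{limit}, $\varphi_M$ is an invariant state with
spectral laws $\int M_N^X\,dM(X)$. These converge weakly to $M$, by
Proposition \ref{limit}{\bf (iii)} and dominated convergence. So the map is
injective.

Let $\varphi$ be any invariant state. By Lemma \ref{tight}, its spectral laws
form a tight sequence of measures on $\Omega$. Let $M$ be the weak limit of a
subsequence. Fix $a\in\cC_n$ and use \eqref{levelN} with $N\geq n$. The
difference $\varphi^N_X(a)-\varphi_X(a)$ is bounded by $2\|a\|$, and it tends
to zero uniformly on balls. By tightness we obtain, along the subsequence,
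\[
\varphi(a)=\lim_N\int\varphi_X(a)\,dM_N(X)=\int\varphi_X(a)\,dM(X).
\]
Thus $\varphi=\varphi_M$.

{\bf (ii)} The extreme probability measures on $\Omega$ are the point masses.
Since $Z_{11}^m=S^{(1)}_{(m)}$ and $d_\infty((m))=1/(q;q)_m$, we have
$\varphi_X(Z_{11}^m)=(q;q)_mh_m(X)$. Now \eqref{laplace} follows from Euler's
expansion $1/(t;q)_\infty=\sum_mt^m/(q;q)_m$.
\end{proof}

\begin{rem}
In contrast to \eqref{classical}, formula \eqref{laplace} has no separate
drift or Gaussian factor. Their place is taken by densely packed
configurations. The set $\{\xi q^k\}_{k\geq 0}$ gives the scalar matrix
$Z=\xi$. The set $\{\pm\xi q^k\}_{k\geq 0}$ gives the $q$-Gaussian transform
$1/(\xi^2u^2;q^2)_\infty$, which needs both half-lattices.
\end{rem}

We now pass from states to representations. The quantum group $U_q(n)$ is a
subgroup of $U_q(N)$ through $U\mapsto\mathrm{diag}(U,1)$. Its coactions on
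the algebras $\cA_N$, $N\geq n$, are compatible with corners, and they
preserve $\varphi_X$. Let $H_X$ be the GNS space of $\varphi_X$, with cyclic
vector $1_X$. It carries a representation of $\cA_\infty$ and a unitary
representation of every $U_q(n)$. These two structures together are the
quantum analogue of a representation of the infinite motion group studied in
\cite{P}.

\begin{cor}\label{spherical}
{\bf (i)} The vectors in $H_X$ which are fixed by all $U_q(n)$ are the
multiples of $1_X$. The spaces $H_X$ are irreducible under the joint action
of $\cA_\infty$ and the $U_q(n)$, and they are pairwise inequivalent.

{\bf (ii)} The map $a\mapsto(a1_X)_{X\in\Omega}$, defined for
$a\in\bigcup_n\cC_n$, identifies the GNS space of $\varphi_M$ with
\[
\int_\Omega^{\oplus}H_X\,dM(X).
\]
\end{cor}

\begin{proof}
{\bf (i)} For $a\in\cA_n$ and $N\geq n$, the projection onto the
$U_q(N)$-fixed vectors sends $a1_X$ to $E_N(a)1_X$. We have
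\[
\bigl\|E_N(a)1_X-\varphi_X(a)1_X\bigr\|^2
=\int\bigl|\varphi^N_Y(a)-\varphi_X(a)\bigr|^2\,dM_N^X(Y).
\]
This tends to zero by Proposition \ref{limit}{\bf (ii)} and {\bf (iii)}, which
proves the first claim. Consequently an intertwiner $H_X\to H_{X'}$ maps $1_X$
to a multiple of $1_{X'}$. By cyclicity it is a scalar if $X=X'$. If it is
non-zero, then $\varphi_X=\varphi_{X'}$ and hence $X=X'$.

{\bf (ii)} The map is isometric by Theorem \ref{main}. Let $f\in C_b(\Omega)$,
and let $f_N\in\cC_N$ be its restriction to $\Omega_N$. By Proposition
\ref{limit}{\bf (iii)} we have $af_N1_X\to f(X)a1_X$, boundedly in $X$. So the
closed range is invariant under multiplication by $C_b(\Omega)$, and hence by
$L^\infty(\Omega,M)$.

The range also contains a countable family of sections which is total in
every fibre. Such a family comes from the monomials in the $\cA_n$, multiplied
by compactly supported cut-off functions on $\Omega_n$. Hence the range is the
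whole direct integral.
\end{proof}

\section{The extended Gelfand--Tsetlin graph and the $q$-$zw$ measures}\label{zw}

In this final section we specialize to one lattice $\mathfrak{L}$ as in
\eqref{lattice}. Let $\mathbb{G}_N\subset\Omega_N$ be the set of its $N$-point
subsets. The extended Gelfand--Tsetlin graph of \cite{GO} has levels
$\mathbb{G}_N$ and edges $Y\prec X$. A sequence of probability measures $M_N$
on $\mathbb{G}_N$ is called \emph{coherent} if $M_N\Lambda=M_{N-1}$ for all
$N\geq 2$.

We recall the principal series of $q$-$zw$ measures. Let $\beta=\bar\alpha$
and $\delta=\bar\gamma$ be non-real, with $\alpha\beta<q^2\gamma\delta$. Put
\begin{equation}\label{zwdef}
\begin{split}
W_N(x)&=\frac{(\alpha x,\beta x;q)_\infty}
{(\gamma q^{1-N}x,\delta q^{1-N}x;q)_\infty},\\
M_N^{zw}(X)&=\mathrm{const}_N\cdot\Delta(X)^2\prod_{x\in X}|x|\,W_N(x),
\qquad X\in\mathbb{G}_N .
\end{split}
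\end{equation}
The function $W_N$ is positive on $\RR$, and it has the same form as the
weight function in \cite{KS}. As $|x|\to\infty$ we have
$W_N(x/q)/W_N(x)\to q^{2N-2}\alpha\beta/\gamma\delta$. So the weights are
summable, and we normalize them to total mass one. We prove the next lemma for
completeness; it depends on the same cancellation as Lemma \ref{glue}.

\begin{lem}[\cite{GO}]\label{coherent}
The sequence $(M^{zw}_N)$ is coherent.
\end{lem}

\begin{proof}
Fix $Y\in\mathbb{G}_{N-1}$, and put $y_0=-\infty$, $y_N=\infty$. Cut
$\mathfrak{L}$ at the points of $Y$ into consecutive intervals
$L_1,\ldots,L_N$, assigning each $y_j$ to the interval on its outer side.
Then $Y\prec X$ means that $x_j\in L_j$ for all $j$.

For $0\leq k\leq N-2$ put $F_k(x)=x^kW_{N-1}(x)$. This function vanishes at
infinity along $\mathfrak{L}$. We have
$F_k(x)-F_k(x/q)=xW_N(x)p_{k+1}(x)$, where
\[
x\,p_{k+1}(x)=x^k\Bigl((1-\gamma q^{1-N}x)(1-\delta q^{1-N}x)
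-q^{-k}(1-\alpha x/q)(1-\beta x/q)\Bigr).
\]
For $k=0$ the bracket vanishes at $x=0$. So $p_{k+1}$ is a polynomial, and its
degree is exactly $k+1$ because $\alpha\beta<\gamma\delta$. Telescoping gives
\[
\sum_{x\in L_j}|x|\,W_N(x)\,p_{k+1}(x)=F_k(y_{j-1})-F_k(y_j).
\]
This also holds for the interval which straddles the origin, since
$F_k(0^+)=F_k(0^-)$.

Put $p_0=1$, so that $\Delta(X)$ is a constant multiple of $\det(p_k(x_j))$.
Sum over $X$ column by column, and replace each column by the sum of the
columns up to it. The last column then has a single non-zero entry, which is
independent of $Y$. We obtain
\[
\sum_{X:\,Y\prec X}\Delta(X)\prod_j|x_j|W_N(x_j)
=\mathrm{const}\cdot\det\bigl(F_k(y_j)\bigr)
=\mathrm{const}\cdot\Delta(Y)\prod_jW_{N-1}(y_j).
\]
By \eqref{Lambda}, $M^{zw}_N\Lambda$ is proportional to $M^{zw}_{N-1}$. Both
are probability measures, so they are equal.
\end{proof}

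Formula \eqref{zwdef} has a matrix reading. The sum
$\sum_X\Delta(X)^2\prod|x|\,\varphi^N_X$ is Weyl's integration formula for
Hermitian matrices, with Jackson integrals over $\mathfrak{L}$ in place of
Lebesgue integrals. The density $\prod_xW_N(x)$ is a quotient of products of
values of the characteristic polynomial
\[
\sum_k(-t)^kS^{(N)}_{(1^k)}=\prod_i(1-tx_i).
\]
It replaces the density $\det(1+iZ)^{-s-N}\det(1-iZ)^{-\bar s-N}$ of
\cite{BO}. We therefore call $\sum_XM^{zw}_N(X)\varphi^N_X$ the \emph{quantum
Hua--Pickrell state} of size $N$.

\begin{thm}\label{graph}
{\bf (i)} A sequence of probability measures $M_N$ on $\mathbb{G}_N$ is
coherent if and only if it is the sequence of spectral laws of an invariant
state. This state is unique.

{\bf (ii)} In this state the spectra of all corners have a joint
distribution. It is the measure on paths in the graph given by
\[
\mathrm{Prob}(X_1,\ldots,X_N)=M_N(X_N)\,\Lambda(X_N,X_{N-1})\cdots
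\Lambda(X_2,X_1).
\]

{\bf (iii)} The quantum Hua--Pickrell states of all sizes form an invariant
state. Its ergodic decomposition is given by the $q$-$zw$ measure
$M^{zw}=\lim_NM^{zw}_N$. Its GNS space is the multiplicity free direct
integral $\int^\oplus H_X\,dM^{zw}(X)$ of irreducible spherical
representations.
\end{thm}

\begin{proof}
{\bf (i)} By \eqref{levelN}, the only candidate on $\cC_N$ is
$\sum_XM_N(X)\varphi_X^N$. The identity of Theorem \ref{cornerlaw} extends by
continuity from $\cA_{N-1}$ to $\cC_{N-1}$, because $\|Y\|\leq\|X\|$ for
$Y\prec X$. So the candidate restricts to
$\sum_Y(M_N\Lambda)(Y)\varphi^{N-1}_Y$. The candidates are therefore
compatible if and only if the sequence is coherent.

{\bf (ii)} The algebras $C_b(\Omega_n)$, $n\leq N$, commute in $\cC_N$, since
each is central at its own level. For $f\in C_b(\Omega_N)$ and
$a\in\cC_{N-1}$ we have
\[
\varphi_X^N(fa)=f(X)\sum_Y\Lambda(X,Y)\varphi_Y^{N-1}(a).
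\]
The formula follows by induction on $N$.

{\bf (iii)} Combine {\bf (i)} with Lemma \ref{coherent}, Theorem \ref{main}
and Corollary \ref{spherical}.
\end{proof}

\begin{rem}
Let $X\subset\mathfrak{L}$ be bounded and infinite, and let $X_N$ consist of
$N$ of its points of largest modulus. By Theorem \ref{cornerlaw} and
Proposition \ref{limit}{\bf (ii)}, $M_n^X$ is the limit of the iterated
kernels $\Lambda^{N-n}(X_N,\cdot)$. This is the boundary kernel of \cite{GO},
so $M^{zw}$ is the boundary measure considered there. Parts {\bf (i)} and
{\bf (ii)} of Theorem \ref{graph} apply to every coherent system, and hence
also to the other series of $q$-$zw$ measures.
\end{rem}

\end{document}
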